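\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\cut}[1]{\mathrm{cutdom}(#1)}
\newcommand{\subtour}[1]{\mathrm{subtour}(#1)}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\inp}[2]{\langle #1, #2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}

\title[Forbidden minors for cut dominants]{A short proof of the forbidden-minor theorem for cut dominants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conforti, Fiorini and Pashkovich proved that the prism and the pyramid are the only minor-minimal graphs whose cut dominant has no description by integer inequalities with right-hand side at most $2$. We give a short proof of their theorem. A gluing argument shows that a minimal graph other than the prism has no two disjoint cycles. Every minimum cut then has a side that induces a tree, and a degree count produces the pyramid. The proof uses only basic polyhedral theory and Menger's theorem. It needs no uncrossing, no half-integrality lemma and no structure theorem for graphs.
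\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=(V,E)$ is a finite undirected graph, possibly with loops and parallel edges. Both $G$ and the minors of $G$ that we consider have at least two nodes. For $S\subseteq V$, the \emph{cut} $\delta(S)$ consists of the edges with exactly one end in $S$, and $E(S)$ consists of those with both ends in $S$. The sets $S$ and $V\smallsetminus S$ are the \emph{shores} of the cut, which is \emph{proper} when both are nonempty. A \emph{$u$--$v$ cut} has $u$ in one shore and $v$ in the other. We abbreviate $\delta(\{v\})$ to $\delta(v)$. For $D\subseteq E$ we write $\chi^D$ for the characteristic vector of $D$, and $x(D):=\sum_{e\in D}x(e)$. Disjoint paths and cycles are always node-disjoint.

\subsection{Cut dominant}

The polyhedron associated with the minimum cut problem in $G$ is the \emph{cut dominant}
$$
\cut{G}:=\conv\{\chi^{D}\mid D\text{ is a proper cut of }G\}+\R^E_+\,.
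$$
Each of its facets is defined by exactly one inequality $\inp{a}{x}\geqslant\lambda$ in \emph{minimum integer form}, meaning that the entries of $a$ are integers with greatest common divisor $1$. Here $a\geqslant 0$, and $\lambda$ is a nonnegative integer because it is the weight of a cut. If $\lambda\leqslant 2$ for all facets, then $G$ is a \emph{$2$-graph}. A \emph{minor-minimal non-$2$-graph} is a graph that is not a $2$-graph, although all its proper minors are.

The \emph{prism} consists of two disjoint triangles joined by a perfect matching. The \emph{pyramid} consists of a triangle and a further node, joined to the three nodes of the triangle by internally disjoint paths of length two. Our purpose is to give a simpler proof of the following result of Conforti, Fiorini and Pashkovich~\cite{CFP}.

\begin{thm}[Main Theorem]\label{thm:main}
A graph is a minor-minimal non-$2$-graph if and only if it is the prism or the pyramid.
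\end{thm}

\subsection{Subtour elimination polyhedron}

We work with the polyhedron
$$
\subtour{G}:=\{x\in\R^E_+\mid x(D)\geqslant 2\text{ for every proper cut }D\text{ of }G\}\,.
$$
By blocking polarity \cite[Section 9.2]{Schrijver}, an inequality $\inp{c}{x}\geqslant 2$ defines a facet of $\cut{G}$ if and only if $c$ is a vertex of $\subtour{G}$. If its minimum integer form is $\inp{a}{x}\geqslant\lambda$, then $c=2a/\lambda$, which is integral exactly when $\lambda$ divides $2$. This gives the following reformulation, also noted in~\cite{CFP}.

\begin{rem}\label{rem:blocker}
$G$ is a $2$-graph if and only if every vertex of $\subtour{G}$ is integral.
\end{rem}

In particular, a disconnected graph is a $2$-graph, since its polyhedron $\subtour{G}$ is empty.

\subsection{Other related work}

The question of when $\subtour{G}$ is integral goes back to Cornu\'ejols, Fonlupt and Naddef~\cite{CFN}, who proved integrality for series-parallel graphs. Answers in the language of $2$-edge-connected subgraphs were given by Vandenbussche and Nemhauser~\cite{VN} and, within a theorem on packing circuits in matroids, by Ding and Zang~\cite{DZ}.\footnote{For \cite{VN} and \cite{DZ} we rely on the authors' abstracts. Our detailed comparison of proofs is with \cite{CFP}, whose sections we number as in its arXiv version.} Fonlupt and Naddef~\cite{FN} characterized, by three forbidden minors, the graphs for which $\subtour{G}$ is the convex hull of the spanning closed walks. Section 4 of \cite{CFP} derives that theorem and Theorem~\ref{thm:main} from each other. Minimal fractional vertices of the variant with upper bounds $x\leqslant 1$ were studied by Fonlupt and Mahjoub~\cite{FM}.

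Graphs without two disjoint cycles have appeared in this context before. As reported in \cite{CFP}, Lam~\cite{Lam} proved the Fonlupt--Naddef theorem from the Dirac--Lov\'asz classification of these graphs, and the same route leads to Theorem~\ref{thm:main} after a long case analysis. We do not use the classification.

The proof in \cite{CFP} starts from a laminar basis of minimum cuts. It determines the two lowest levels of the laminar family, proves half-integrality, analyzes $2$-cutsets by rank computations, eliminates the next level, and ends with a discharging argument. We keep several of its ideas, and reprove all that we use. Lemma~\ref{lem:examples} uses the weights from \cite{CFP}, and Lemmas~\ref{lem:basic} and~\ref{lem:contract}(ii)--(iii) are versions of lemmas in its Section 2. Lemma~\ref{lem:2sep} is a form of its $2$-cutset lemma, with the same auxiliary minors but a different argument. The step from two disjoint cycles to a prism, and an odd cycle of fractional edges, both occur in its final analysis. The count in Lemma~\ref{lem:cycle} is the classical one for fractional matchings, see Balinski~\cite{Balinski}.

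The simplification has two sources. First, we treat $2$-cutsets by the familiar polyhedral device of gluing integer points of the two sides, so no ranks are computed. Second, we exclude two disjoint cycles at the start, and observe that every minimum cut then has a shore inducing a tree (Lemma~\ref{lem:tree}). This makes the laminar family, the analysis of its levels, the half-integrality lemma and the discharging unnecessary.

\subsection{Outline}

In Section~\ref{sec:general} we check that the prism and the pyramid are not $2$-graphs, and collect basic facts about a fractional vertex for a minor-minimal non-$2$-graph. In Section~\ref{sec:structure} we show that such a graph has a prism minor if it has two disjoint cycles, and a pyramid minor if it does not. Section~\ref{sec:remarks} contains some remarks.

\section{General properties}\label{sec:general}

\subsection{Properties of $2$-graphs}

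A proper cut $D$ of a graph $H$ is \emph{tight} for a point $b\in\subtour{H}$ if $b(D)=2$.

\begin{lem}\label{lem:average}
Let $H$ be a $2$-graph. Every $b\in\subtour{H}$ is a convex combination of nonnegative integer vectors $y$ that satisfy $y(D)=2$ for all cuts $D$ tight for $b$.
\end{lem}
\begin{proof}
The polyhedron $\subtour{H}$ has integral vertices and recession cone $\R^{E(H)}_+$, so it is the convex hull of its integer points. Write $b$ as a convex combination of such points, with positive coefficients. A valid inequality that holds with equality at $b$ does so at each of these points.
\end{proof}

\begin{lem}\label{lem:examples}
Neither the prism nor the pyramid is a $2$-graph.
\end{lem}
\begin{proof}
Let $H$ be one of the two graphs, and let $b$ be $\frac12$ on the edges of triangles and $1$ on the other edges. We first check that $b(D)\geqslant 2$ for every proper cut $D$. Each triangle met by $D$ contributes $1$, so we are done if $D$ meets two triangles. If it meets exactly one, then it also contains an edge of weight $1$, since deleting the edges of a triangle leaves $H$ connected. If it meets none, then it contains two edges of weight $1$, since $H$ is $2$-edge-connected.

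Suppose that $H$ is a $2$-graph, and take an integer vector $y$ from Lemma~\ref{lem:average}. Let $T$ be the node set of a triangle. For $v\in T$, let $w$ be the neighbor of $v$ outside $T$. The cuts $\delta(v)$, $\delta(w)$ and $\delta(\{v,w\})$ are tight for $b$, which forces $y(vw)=1$. So the values of $y$ on the two triangle edges at $v$ add up to $1$. Summing over $v\in T$ gives $2y(E(T))=3$, a contradiction.
\end{proof}

\subsection{Properties of a fractional vertex}

From here on, $G=(V,E)$ is a minor-minimal non-$2$-graph and $c$ is a non-integral vertex of $\subtour{G}$, which exists by Remark~\ref{rem:blocker}. Weights and tight cuts of $G$ refer to $c$. A node $v$ is \emph{tight} if $\delta(v)$ is tight. Consider the following system in $y\in\R^E$:
\begin{equation}\label{eq:system}
y(D)=2\qquad\text{for every tight cut $D$ of $G$.}
\end{equation}

\begin{lem}\label{lem:basic}
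The vector $c$ is positive and is the only solution of \eqref{eq:system}. In particular, \eqref{eq:system} has no integer solution. The graph $G$ is simple and connected, $|V|\geqslant 3$, and each shore of a tight cut induces a connected subgraph.
\end{lem}
\begin{proof}
The face $x(e)=0$ of $\subtour{G}$ is a copy of $\subtour{G\setminus e}$, whose vertices are integral by minimality. Hence $c(e)>0$ for all $e$. Being a vertex, $c$ is therefore the only solution of \eqref{eq:system}. A loop would give a zero column in \eqref{eq:system}, and parallel edges would give equal columns, so $G$ is simple. It is connected because it is not a $2$-graph, and it is not $K_2$ because $c$ is not integral. Finally, if $\delta(S)$ is proper and $G[S]$ has $t$ components, then $c(\delta(S))\geqslant 2t$. So $t=1$ when $\delta(S)$ is tight.
\end{proof}

\begin{lem}\label{lem:contract}
The following hold.
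\begin{enumerate}[(i)]
\item If $E$ is partitioned into nonempty sets $E_1$ and $E_2$, then some tight cut meets both.
\item Every edge lies in at least two tight cuts.
\item Every edge has weight at most $1$.
\end{enumerate}
\end{lem}
\begin{proof}
For an edge $e$, the proper cuts of $G/e$ are the proper cuts of $G$ that avoid $e$. Apply Lemma~\ref{lem:average} to the $2$-graph $G/e$ and the restriction of $c$. We obtain an integer vector $y^e$ on $E\smallsetminus\{e\}$ with $y^e(D)=2$ for every tight cut $D$ avoiding $e$.

(i) Choose $e_1\in E_1$ and $e_2\in E_2$. If every tight cut were contained in $E_1$ or in $E_2$, then the vector equal to $y^{e_2}$ on $E_1$ and to $y^{e_1}$ on $E_2$ would be an integer solution of \eqref{eq:system}.

(ii) If $e$ were in at most one tight cut, then a suitable integer value on $e$, possibly negative, would extend $y^e$ to an integer solution of \eqref{eq:system}.

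(iii) Let $D$ and $D'$ be distinct tight cuts containing $e$. Their symmetric difference is a nonempty cut, so $2\leqslant c(D\mathbin{\triangle}D')\leqslant 4-2c(e)$.
\end{proof}

\section{Structure of minor-minimal non-$2$-graphs}\label{sec:structure}

\subsection{Connectivity}

A \emph{separation} of $G$ is a pair of edge-disjoint subgraphs $G_1=(V_1,E_1)$ and $G_2=(V_2,E_2)$ whose union is $G$. Call a cut \emph{internal to $G_i$} if it has a shore contained in $V_i\smallsetminus V_{3-i}$. Such a cut is a subset of $E_i$. Since shores of tight cuts are connected,
\begin{equation}\label{eq:internal}
\text{a tight cut with a shore disjoint from $V_1\cap V_2$ is internal to $G_1$ or to $G_2$.}
\end{equation}

\begin{lem}\label{lem:2sep}
The graph $G$ is $2$-connected, and it has no separation with $|V_1\cap V_2|=2$ and $|E_1|,|E_2|\geqslant 3$.
\end{lem}
\begin{proof}
A cutnode would give a separation with $|V_1\cap V_2|=1$ and $E_1,E_2\neq\varnothing$. Then \eqref{eq:internal} would apply to every tight cut, contradicting Lemma~\ref{lem:contract}(i). So $G$ is $2$-connected.

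Suppose that a separation has $V_1\cap V_2=\{u,v\}$ and $|E_1|,|E_2|\geqslant 3$. As $G$ is simple, each $G_i$ has a node other than $u$ and $v$. As $G$ is $2$-connected, each $G_i$ therefore contains a $u$--$v$ path of length at least two.

Let $\lambda_i$ be the minimum weight of a $u$--$v$ cut of $G_i$, and let $\mathcal D_i$ be the set of $u$--$v$ cuts of $G_i$ that attain it. The $u$--$v$ cuts of $G$ are exactly the unions of a $u$--$v$ cut of $G_1$ and a $u$--$v$ cut of $G_2$. At least one of them is tight, by \eqref{eq:internal} and Lemma~\ref{lem:contract}(i). Hence $\lambda_1+\lambda_2=2$. Moreover, every tight cut of $G$ is either internal to one side or of the form $D_1\cup D_2$ with $D_i\in\mathcal D_i$. Put
$$
k_i:=\begin{cases}0&\text{if }\lambda_i<1,\\ 1&\text{if }\lambda_i=1,\\ 2&\text{if }\lambda_i>1,\end{cases}
\qquad\text{so that}\quad k_1+k_2=2\,.
$$

\begin{claim*}
For $i=1,2$ there is $y_i\in\Z^{E_i}$ such that $y_i(D)=2$ for every tight cut $D$ internal to $G_i$, and $y_i(D)=k_i$ for every $D\in\mathcal D_i$.
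\end{claim*}

Together, $y_1$ and $y_2$ form an integer solution of \eqref{eq:system}, which is a contradiction. So it remains to prove the claim.

Fix $i$. Form $H$ by adding to $G_i$ a new $u$--$v$ path $Q$, of length two if $\lambda_i=1$ and of length one otherwise. The path found above in $G_{3-i}$ shows that $H$ is a minor of $G$. It has fewer edges than $G$, so it is a $2$-graph. Let $b$ be equal to $c$ on $E_i$ and to $2-\lambda_i=\lambda_{3-i}$ on each edge of $Q$.

Then $b\in\subtour{H}$. Indeed, a $u$--$v$ cut of $H$ contains a $u$--$v$ cut of $G_i$ and an edge of $Q$, so its weight is at least $2$. Any other proper cut of $H$ has a shore $S$ avoiding $u$ and $v$. If $S$ meets $V_i$, the cut contains the proper cut $\delta(S\cap V_i)$ of $G$. If not, $S$ consists of the middle node of $Q$, and the cut consists of two edges of weight $1$.

Write $b$ as a convex combination of nonnegative integer vectors $y$ as in Lemma~\ref{lem:average}. The tight cuts internal to $G_i$ are cuts of $H$ tight for $b$, so each $y$ has value $2$ on them. The cuts $D\cup\{f\}$ with $D\in\mathcal D_i$ and $f\in E(Q)$ are also tight for $b$. Thus for each $y$ there is a number $k(y)\in\{0,1,2\}$ with
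$$
y(D)=k(y)\quad\text{for all }D\in\mathcal D_i,\qquad y(f)=2-k(y)\quad\text{for all }f\in E(Q)\,.
$$
The weighted average of the numbers $k(y)$ is $\lambda_i$. So some $y$ has $k(y)=0$ if $\lambda_i<1$, and some $y$ has $k(y)=2$ if $\lambda_i>1$. If $\lambda_i=1$, then the two edges of $Q$ form a cut tight for $b$, so $2(2-k(y))=2$ and every $y$ has $k(y)=1$. In each case some $y$ has $k(y)=k_i$, and we take $y_i$ to be its restriction to $E_i$.
\end{proof}

We use Menger's theorem in the following form \cite[Theorem 3.3.1]{Diestel}: for $A,B\subseteq V$, the maximum number of disjoint $A$--$B$ paths equals the minimum size of a node set meeting all $A$--$B$ paths.

\begin{lem}\label{lem:prism}
If $G$ has two disjoint cycles, then it has a prism minor.
\end{lem}
\begin{proof}
Let $C_1$ and $C_2$ be disjoint cycles. Each has at least three edges, as $G$ is simple. If three disjoint paths join them, then $G$ contains a subdivision of the prism. Otherwise some set $\{u,v\}$ of two nodes meets all paths between them. Let $V_1$ consist of $u$, $v$ and the nodes of those components of $G-\{u,v\}$ that meet $C_1$. Let $V_2$ consist of $u$, $v$ and all remaining nodes. Then $V(C_i)\subseteq V_i$, and every edge other than $uv$ has both ends in exactly one $V_i$. The edge $uv$, if present, lies on at most one of the two cycles. So there is a separation with node sets $V_1,V_2$ and $C_i\subseteq G_i$ for $i=1,2$, contradicting Lemma~\ref{lem:2sep}.
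\end{proof}

\subsection{Tight cuts and fractional edges}

\begin{lem}\label{lem:tree}
Suppose that $G$ has no two disjoint cycles. Then every tight cut has a shore $S$ such that all nodes of $S$ are tight and all edges of $E(S)$ have weight $1$.
\end{lem}
\begin{proof}
The two shores cannot both contain a cycle, so one of them, say $S$, satisfies $|E(S)|\leqslant|S|-1$. By Lemma~\ref{lem:contract}(iii),
$$
2|S|\leqslant\sum_{v\in S}c(\delta(v))=2c(E(S))+2\leqslant 2|E(S)|+2\leqslant 2|S|\,.
$$
Equality holds throughout, which gives both assertions.
\end{proof}

\begin{lem}\label{lem:cycle}
Suppose that $G$ has no two disjoint cycles. Then the edges of weight less than $1$ form an odd cycle $C$, and each node of $C$ is incident with exactly one edge outside $C$.
\end{lem}
\begin{proof}
Let $F:=\{e\in E\mid c(e)<1\}$. All other edges have weight $1$, so $F\neq\varnothing$. Let $W$ be the set of tight nodes incident with an edge of $F$.

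Suppose that $z\in\R^E$ vanishes outside $F$ and satisfies
\begin{equation}\label{eq:kernel}
z(\delta(v))=0\qquad\text{for all }v\in W\,.
\end{equation}
Then $z(\delta(v))=0$ for every tight node $v$. For any tight cut, the shore $S$ from Lemma~\ref{lem:tree} gives
$$
z(\delta(S))=\sum_{v\in S}z(\delta(v))-2z(E(S))=0\,.
$$
So $c+z$ solves \eqref{eq:system}, and hence $z=0$. Thus the $|W|$ equations \eqref{eq:kernel} in $|F|$ unknowns have only the zero solution, and $|F|\leqslant|W|$.

Each $v\in W$ is incident with at least two edges of $F$, because $c(\delta(v))$ is an integer and $0<c(e)<1$ on $F$. Therefore
$$
2|W|\leqslant\sum_{v\in W}|\delta(v)\cap F|\leqslant 2|F|\leqslant 2|W|\,.
$$
It follows that every edge of $F$ has both ends in $W$ and that the graph $(W,F)$ is $2$-regular. By hypothesis it is a single cycle $C$. This cycle is odd, since otherwise alternating values $\pm1$ along it would solve \eqref{eq:kernel}. At a node of $C$, the two edges of $C$ have total weight strictly between $0$ and $2$, and every other edge has weight $1$. As the node is tight, there is exactly one other edge.
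\end{proof}

\subsection{Final analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that the minor-minimal non-$2$-graph $G$ has a prism or pyramid minor. By Lemma~\ref{lem:prism} we may assume that $G$ has no two disjoint cycles. Let $C$ be the odd cycle from Lemma~\ref{lem:cycle}. Then $G-V(C)$ is a forest.

Each node of $C$ is incident with exactly one edge outside $C$, and a chord of $C$ accounts for two nodes. Hence $|\delta(V(C))|$ is odd. So some component $T$ of the forest is joined to $C$ by an odd number of edges. These edges have weight $1$ and form a proper cut, so there are at least three of them. Their ends on $C$ are distinct.

Let $vw$ be one of these edges, with $v$ on $C$ and $w$ in $T$. We show that $w$ is tight. By Lemma~\ref{lem:contract}(ii), the edge $vw$ lies in a tight cut other than $\delta(v)$. Let $S$ be a shore of this cut as in Lemma~\ref{lem:tree}. Suppose that $v\in S$, so that $w\notin S$. Since $S\neq\{v\}$ and $G[S]$ is connected, some edge of $E(S)$ is incident with $v$, and this edge has weight $1$. This is impossible, because $vw$ is the only edge of weight $1$ at $v$. Hence $w\in S$, and $w$ is tight.

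All edges at $w$ have weight $1$, so $w$ has degree $2$ in $G$. At least three edges leave $T$, so $w$ is not the only node of $T$. Thus $w$ is a leaf of $T$, and $vw$ is its only edge to $C$.

We have found three distinct leaves $w_1,w_2,w_3$ of $T$, adjacent respectively to three distinct nodes $v_1,v_2,v_3$ of $C$. The smallest subtree of $T$ containing $w_1,w_2,w_3$ is a subdivision of $K_{1,3}$ with these three leaves. Together with $C$ and the edges $v_iw_i$, it forms a subdivision of the pyramid.

So $G$ has a prism or pyramid minor. By Lemma~\ref{lem:examples} and minimality, $G$ is itself the prism or the pyramid.

Conversely, let $H$ be the prism or the pyramid. By Lemma~\ref{lem:examples}, some minor $H'$ of $H$ is a minor-minimal non-$2$-graph. By the above, $H'$ is the prism or the pyramid, so it has nine edges. Every proper minor of $H$ has fewer than nine edges, and hence $H'=H$.
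\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} yields the usual forbidden-minor statement: a connected graph $H$ is a $2$-graph if and only if it has no prism or pyramid minor. The ``if'' part is immediate. For the converse, $\subtour{H\setminus e}$ is a face of $\subtour{H}$, and $\subtour{H/e}$ is its projection along the coordinate $x(e)$. Both operations preserve integrality, and every connected minor of a connected graph arises from edge deletions and contractions.

Since Section 4 of \cite{CFP} deduces the theorem of Fonlupt and Naddef from Theorem~\ref{thm:main} in a few paragraphs, the argument above also shortens the proof of that theorem.

The properties established in \cite{CFP} for forbidden minors with right-hand sides larger than $2$ are not reproved here. Our argument is specific to the value $2$, because it rests on the translation into integrality of a single polyhedron given by Remark~\ref{rem:blocker}.

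\begin{thebibliography}{99}

\bibitem{Balinski} M.~L. Balinski, Integer programming: methods, uses, computation, \emph{Management Sci.} 12 (1965), 253--313.

\bibitem{CFP} M. Conforti, S. Fiorini and K. Pashkovich, Cut dominants and forbidden minors, \emph{SIAM J. Discrete Math.} 30 (2016), 1571--1589; arXiv:1502.07714.

\bibitem{CFN} G. Cornu\'ejols, J. Fonlupt and D. Naddef, The traveling salesman problem on a graph and some related integer polyhedra, \emph{Math. Program.} 33 (1985), 1--27.

\bibitem{Diestel} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{DZ} G. Ding and W. Zang, Packing circuits in matroids, \emph{Math. Program.} 119 (2009), 137--168.

\bibitem{FM} J. Fonlupt and A.~R. Mahjoub, Critical extreme points of the 2-edge connected spanning subgraph polytope, \emph{Math. Program.} 105 (2006), 289--310.

\bibitem{FN} J. Fonlupt and D. Naddef, The traveling salesman problem in graphs with some excluded minors, \emph{Math. Program.} 53 (1992), 147--172.

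\bibitem{Lam} F. Lam, \emph{Traveling Salesman Path Problems}, Ph.D. thesis, Massachusetts Institute of Technology, 2005.

\bibitem{Schrijver} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{VN} D. Vandenbussche and G.~L. Nemhauser, The 2-edge-connected subgraph polyhedron, \emph{J. Comb. Optim.} 9 (2005), 357--379.

\end{thebibliography}

\end{document}
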